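\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{On Hardy spaces of L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Hardy--Stein identities for all L\'evy operators and $1<p<\infty$. For pure-jump operators we extend them, with no local time term, to $p=1$ and to all convex functions, under a local condition which is automatic for the fractional Laplacian. For $0<p<1$ we show that the Hardy norm of the fractional Laplacian has no description of this type.
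\end{abstract}

\section{Introduction}\label{sec:intro}

Let $D\subset\Rd$ be open and let $x_0\in D$. We study the Hardy spaces on $D$ of a nonzero L\'evy operator
\[
Lf(x)=\gamma\cdot\nabla f(x)+\frac12\sum_{j=1}^m\partial_j^2f(x)
+\int_\Rd\big[f(x+z)-f(x)-z\cdot\nabla f(x)\one_{|z|<1}\big]\nu(dz).
\]
Here $\gamma\in\Rd$, $\nu$ is any L\'evy measure, $0\le m\le d$, and $\partial_1,\dots,\partial_m$ are the derivatives along linearly independent vectors $e_1,\dots,e_m$. Let $X$ be the L\'evy process generated by $L$. Its Gaussian part is $\sum_je_jW^j$, where $W$ is a standard Brownian motion in $\R^m$. We call $X$ {\it pure-jump} if $m=0$; a drift is allowed. We assume neither symmetry nor absolute continuity.

We write $\E_x$ for the expectation when $X_0=x$, and $\E=\E_{x_0}$. For open $U$, the exit time and the Green measure with pole at $x_0$ are
\[
\tau_U=\inf\{t\ge0:X_t\notin U\},\qquad G_U(A)=\E\int_0^{\tau_U}\one_A(X_t)\,dt.
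\]
A Borel function $u:\Rd\to\R^n$ is {\it harmonic} on $D$ if $\E_x|u(X_{\tau_U})|<\infty$ and $u(x)=\E_xu(X_{\tau_U})$ whenever $U$ is open and $x\in U\subset\subset D$.

\begin{defi}
Let $u$ be harmonic on $D$. For $0<p<\infty$ we put
\[
\|u\|_p^p=\sup_{x_0\in U\subset\subset D}\E|u(X_{\tau_U})|^p,
\]
and $\HH^p$ consists of those $u$ for which this is finite. We call $u$ {\rm tame} if either $u\in C^2(D)$, or for every $\rho>0$ the function
\begin{equation}\label{eq:tame}
y\mapsto|u(y)|+\int_{|z|>\rho}|u(y+z)|\,\nu(dz)
\end{equation}
is locally bounded on $D$.
\end{defi}

Bounded harmonic functions are tame, although they need not be continuous. For the fractional Laplacian $\Delta^{\alpha/2}$, $0<\alpha<2$, all harmonic functions are $C^2$ on $D$ (\cite{BB}), hence tame.

For a convex function $\Phi:\R^n\to\R$, let $\Phi'$ be any Borel selection of its subgradients, and let
\[
F_\Phi(a,b)=\Phi(b)-\Phi(a)-\Phi'(a)\cdot(b-a)\ge0.
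\]
For $\Phi(a)=|a|^p$, $p\ge1$, we take $\Phi'(0)=0$ and write $F_p$. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

\begin{thm}\label{thm:main}
Let $X$ be any pure-jump L\'evy process and let $u$ be harmonic on $D$.

{\rm(a)} If $1<p<\infty$, then
\begin{equation}\label{eq:Hp}
\|u\|_p^p=|u(x_0)|^p+\int_D\int_\Rd F_p(u(y),u(y+z))\,\nu(dz)\,G_D(dy).
\end{equation}

{\rm(b)} If $u$ is tame, then \eqref{eq:Hp} also holds for $p=1$. More generally, for every convex $\Phi:\R^n\to\R$ and every choice of $\Phi'$,
\begin{equation}\label{eq:HPhi}
\sup_{x_0\in U\subset\subset D}\E\Phi(u(X_{\tau_U}))=\Phi(u(x_0))+\int_D\int_\Rd F_\Phi(u(y),u(y+z))\,\nu(dz)\,G_D(dy).
\end{equation}
\end{thm}

Both sides may be infinite. For real $a,b$ and $p>1$ we have
\[
F_p(a,b)\asymp(b-a)^2(|a|\vee|b|)^{p-2}
\]
by \cite[Lemma~6]{BDL}. Thus the characterization of $\HH^p$ given for $\Delta^{\alpha/2}$ by Bogdan, Dyda and Luks \cite[Theorem~2]{BDL} holds for every pure-jump L\'evy process. At the endpoint,
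\[
F_1(a,b)=2|b|\one_{ab<0}+|b|\one_{a=0},\qquad a,b\in\R,
\]
so $\|u\|_1-|u(x_0)|$ comes entirely from the jumps which change the sign of $u$. The range $p\ge1$ is optimal, even if the integrand may be chosen freely.

\begin{thm}\label{thm:small}
Let $L=\Delta^{\alpha/2}$, let $D$ be bounded and let $0<p<1$. There is no Borel function $K:\R^2\to[0,\infty]$ such that
\[
\|u\|_p^p\asymp|u(x_0)|^p+\int_D\int_\Rd\frac{K(u(y),u(z))}{|z-y|^{d+\alpha}}\,dz\,G_D(dy)
\]
for all bounded real functions $u$ harmonic on $D$.
\end{thm}

Hence, for the fractional Laplacian on a bounded open set, $\|u\|_p$ has a Hardy--Stein description if and only if $p\ge1$. For general $X$ one question is left open: we do not know whether tameness can be dropped in Theorem~\ref{thm:main}(b).

Parts (a) and (b) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:hp} and~\ref{sec:h1}. Section~\ref{sec:cond} treats conditional Hardy spaces. In Section~\ref{sec:loc} we allow a Gaussian part, which completes the case $p>1$ for all L\'evy processes. Section~\ref{sec:small} contains the proof of Theorem~\ref{thm:small}, and Section~\ref{sec:F} an application to semigroups and an example.

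The identity of \cite{BDL} was extended in \cite{BGPR,BKP} to unimodal L\'evy processes whose harmonic functions are $C^2$; the latter paper allows a Gaussian part and a class of $C^1$ Young functions. The closest work to ours is that of Klimsiak and Rozkosz \cite{KR}. They treat real harmonic functions of symmetric regular Dirichlet forms with absolutely continuous resolvents, and convex functions $\Phi\geq0$ on $\R$. When $\Phi''$ is singular, in particular for $p=1$, their identity has an additional term, given by the Meyer--Tanaka local times of the martingale $u(X)$. In their generality this term can be positive even for pure-jump forms, see Example~\ref{ex:gap}.

Our main contribution is that no such term occurs for tame harmonic functions of pure-jump L\'evy processes. The reason is that the jumps of a L\'evy process commute, which we exploit through the Fock space isometry of Last and Penrose \cite{LP}. Section~\ref{sec:hp} follows the method of \cite{BKP,KR}, namely It\^o's formula and the L\'evy system, and removes symmetry and absolute continuity. Theorem~\ref{thm:small} rests on the approximation theorem of Dipierro, Savin and Valdinoci \cite{DSV}.

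\section{Characterization of $\HH^p$}\label{sec:hp}

In this section and the next, $m$ is arbitrary, except in the proofs of Theorem~\ref{thm:main}. We use the usual augmentation $(\FF_t)$ of the filtration of $X$, and the semigroup $P_tf(x)=\E_xf(X_t)$. We fix an open set $U$ with $x_0\in U\subset\subset D$ and put $\tau=\tau_U$. Recall that $\E\tau<\infty$. By quasi-left-continuity, $\tau_U\uparrow\tau_D$ and $G_U\uparrow G_D$ as $U\uparrow D$. Therefore it suffices to prove our identities for $X_{\tau}$ and $G_U$, and then to use monotone convergence.

For Borel $g\ge0$ and stopping times $T$ we have the L\'evy system formula
\begin{equation}\label{eq:LS}
\E_x\sum_{0<t\le T,\ X_t\ne X_{t-}}g(X_{t-},X_t)=\E_x\int_0^T\int_\Rd g(X_t,X_t+z)\,\nu(dz)\,dt.
\end{equation}
We abbreviate
\[
J_\Phi u(y)=\int_\Rd F_\Phi(u(y),u(y+z))\,\nu(dz),
\]
and write $J_pu$ when $F_\Phi=F_p$.

\begin{lem}\label{lem:mart}
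If $u$ is harmonic on $D$, then $M_t=u(X_{t\wedge\tau})$ is a uniformly integrable c\`adl\`ag martingale, and almost surely $M_{t-}=u(X_{t-})$ for all $0<t\le\tau$.
\end{lem}
\begin{proof}
Let $N_t$ be the c\`adl\`ag version of $\E[u(X_\tau)|\FF_t]$. The strong Markov property gives $N_T=M_T$ for bounded stopping times $T$. Both processes are optional, so they are indistinguishable by the section theorem. Put $X^\tau_t=X_{t\wedge\tau}$. If $T>0$ is bounded and predictable, then $X^\tau_T=X^\tau_{T-}$ almost surely. Hence $M_T=u(X^\tau_{T-})$ is $\FF_{T-}$-measurable, and $M_{T-}=\E[M_T|\FF_{T-}]=u(X^\tau_{T-})$. The predictable section theorem ends the proof.
\end{proof}

By the representation theorem for L\'evy filtrations \cite[III.4.34]{JS}, the continuous martingale part of $M$ is $\sum_j\int H^j\,dW^j$ with predictable $H^j$. It vanishes if $m=0$.

\begin{lem}\label{lem:ito}
Let $u$ be harmonic on $D$. Suppose that a closed convex set $Z\subset\R^n$ contains $u(\Rd)$ and that its interior contains $u(D)$. If $\Phi$ is convex and Lipschitz on $Z$, and $C^2$ in the interior, then for all stopping times $T\le\tau$,
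\begin{equation}\label{eq:ito}
\E\Phi(M_T)=\Phi(u(x_0))+\E\int_0^T\Big[J_\Phi u(X_t)+\frac12\sum_{j=1}^m\Phi''(M_t)(H^j_t,H^j_t)\Big]dt.
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:mart}, $M_t$ for $t<\tau$ and $M_{t-}$ for $t\le\tau$ lie in the interior of $Z$. We apply It\^o's formula to $M$ with the jump at $\tau$ removed, and then restore this jump. For $t\le\tau$ we get
\begin{align*}
\Phi(M_t)={}&\Phi(M_0)+\int_0^t\Phi'(M_{s-})\cdot dM_s+\sum_{0<s\le t}F_\Phi(u(X_{s-}),u(X_s))\\
&+\frac12\sum_j\int_0^t\Phi''(M_s)(H^j_s,H^j_s)\,ds.
\end{align*}
Let $T_k$ localize the stochastic integral. We take expectations at $T\wedge T_k$, use \eqref{eq:LS}, and let $k\to\infty$. The left-hand side converges by uniform integrability, and the right-hand side by monotonicity.
\end{proof}

The power functions are mixtures of functions to which Lemma~\ref{lem:ito} applies. Fix a smooth convex function $\phi$ on $[0,\infty)$ such that $\phi=0$ on $[0,1]$ and $\phi(t)=t-3/2$ for $t\ge2$. Let $\Phi_\rho(a)=\phi(|a|/\rho)$. For $p>1$ the constant $c_p=\int_0^\infty\phi(t)t^{-p-1}dt$ is finite, and
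\begin{equation}\label{eq:mix}
c_p|a|^p=\int_0^\infty\Phi_\rho(a)\rho^{p-1}d\rho,\qquad
c_pF_p(a,b)=\int_0^\infty F_{\Phi_\rho}(a,b)\rho^{p-1}d\rho.
\end{equation}
The first formula is a change of variables. The second follows by differentiating the first under the integral sign.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We apply \eqref{eq:ito} with $\Phi=\Phi_\rho$ and $T=\tau$, and integrate against $c_p^{-1}\rho^{p-1}d\rho$. All terms are nonnegative, so Tonelli's theorem and \eqref{eq:mix} give $\E|M_\tau|^p=|u(x_0)|^p+\int J_pu\,dG_U$.
\end{proof}

\section{Characterization of $\HH^1$}\label{sec:h1}

If we approximate a convex function by smooth ones in \eqref{eq:ito}, then Fatou's lemma yields only the inequality $\ge$ in \eqref{eq:HPhi}. The possible loss is due to small jumps, and we shall show that their contribution is uniformly small.

Below $0<r\le1$, and constants do not depend on $r$ or $x$. Dynkin's formula gives, for $\chi\in C_c^2(\Rd)$ and $\rho>0$,
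\begin{equation}\label{eq:dyn}
|P_r\chi-\chi|\le Cr,\quad \E_x(\chi(X_r)-\chi(x))^2\le Cr,\quad \PP_x(\tau_{B(x,\rho)}\le r)\le Cr.
\end{equation}

\begin{lem}\label{lem:tame}
If $u$ is tame and $V\subset\subset D$, then there is a bounded Borel function $f$ on $\Rd$ such that $f=u$ and $|P_rf-f|\le Cr$ on $V$.
\end{lem}
\begin{proof}
If $u\in C^2(D)$, we take $f\in C_c^2$. Otherwise let $V\subset\subset V_1\subset\subset V_2\subset\subset D$, $f=u\one_{V_2}$, $T=r\wedge\tau_{V_1}$ and $x\in V$. We have $\E_xu(X_T)=f(x)$ by Lemma~\ref{lem:mart}. Next, $\E_x|(u-f)(X_T)|\le Cr$ by \eqref{eq:LS} and the bound on \eqref{eq:tame}. Finally, $|\E_xf(X_T)-P_rf(x)|\le Cr$ by \eqref{eq:dyn}.
\end{proof}

We next localize by a Caccioppoli-type argument. Let
\[
\VV_rf(x)=\E_x(f(X_r)-f(x))^2.
\]

\begin{lem}\label{lem:cacc}
Let $f$ be real, bounded and Borel, $V$ open, $\chi\in C_c^\infty(V)$, $v=\chi f$ and $T<\infty$.

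{\rm(i)} If $f(P_rf-f)\ge-Cr$ on $V$, then $\int_0^T\E(\chi^2\VV_rf+\VV_rv)(X_t)\,dt\le C'r$.

{\rm(ii)} If $|P_rf-f|\le Cr$ on $V$, then
\begin{equation}\label{eq:dom}
\int_0^T\E(P_rv-v)^2(X_t)\,dt\le C'r^2.
\end{equation}
\end{lem}
\begin{proof}
Under $\PP_x$ write $[g]=g(X_r)-g(x)$. Then
\[
[v^2]=\chi(x)^2\big([f]^2+2f(x)[f]\big)+f(x)^2[\chi^2]+[\chi^2][f^2].
\]
Since $[\chi^2]=2\chi(x)[\chi]+[\chi]^2$ and $f$ is bounded, the modulus of the last term is at most $\frac12\chi(x)^2[f]^2+C[\chi]^2$. In case (i), \eqref{eq:dyn} now yields
\[
P_r(v^2)-v^2\ge\tfrac12\chi^2\VV_rf-Cr\quad\text{on }\Rd.
\]
Also, $\int_0^T(P_{t+r}-P_t)(v^2)(x_0)\,dt\le r\|v\|_\infty^2$. This bounds the integral of $\chi^2\VV_rf$. As $[v]=\chi(x)[f]+f(X_r)[\chi]$, we have $\VV_rv\le2\chi^2\VV_rf+Cr$, and (i) follows.

For (ii), let $\zeta\in C_c^\infty(V)$ equal $1$ on an open neighborhood $V_1$ of the support of $\chi$. Outside $V_1$ we have $|P_rv-v|\le Cr$ by \eqref{eq:dyn}. On $V_1$ we use $[v]=\chi(x)[f]+f(x)[\chi]+[\chi][f]$ and the Cauchy--Schwarz inequality. Altogether,
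\[
(P_rv-v)^2\le Cr^2+Cr\,\zeta^2\VV_rf\quad\text{on }\Rd,
\]
and we apply (i) with $\zeta$ in place of $\chi$.
\end{proof}

Let $\nabla_zf(y)=f(y+z)-f(y)$. The next lemma is the key step. No regularity of $\psi$ is required in it.

\begin{lem}\label{lem:key}
Suppose that a bounded real Borel function $v$ satisfies \eqref{eq:dom} for each $T<\infty$. If $0<t_0<t_1<\infty$, then
\[
\lim_{\eps\to0}\ \sup_{\psi}\int_{t_0}^{t_1}\int_{|z|<\eps}\big|\E(\nabla_zv\,\nabla_z\psi)(X_t)\big|\,\nu(dz)\,dt=0,
\]
where the supremum is over all Borel functions $\psi:\Rd\to[-1,1]$.
\end{lem}
\begin{proof}
We recall \cite[Theorem~1.1]{LP}. If $\eta$ is a Poisson random measure with $\sigma$-finite intensity $\lambda$, and $R,S$ are square integrable functions of $\eta$, then
\[
\E RS=\sum_{k=0}^\infty\frac1{k!}\int(\E\mathcal D_{z_1}\cdots\mathcal D_{z_k}R)(\E\mathcal D_{z_1}\cdots\mathcal D_{z_k}S)\,d\lambda^k,
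\]
where $\mathcal D_zR(\eta)=R(\eta+\delta_z)-R(\eta)$.

Write $X_t=B_t+Y_t$, where $B_t=x_0+\sum_je_jW^j_t$, and let $Q_tf(x)=\E f(x+Y_t)$. The jumps of $X$ up to time $t$ form a Poisson random measure on $\Rd\setminus\{0\}$ with intensity $t\nu$, independent of $W$. By the L\'evy--It\^o decomposition, $Y_t$ is a function of this measure, and adding the point $z$ increases $Y_t$ by $z$. Let $\mu_t=\sum_{k\ge0}(t^k/k!)\nu^k$, a measure on finite sequences $\zz=(z_1,\dots,z_k)$. For bounded Borel $f$ let
\[
\hat f_t(\zz)=\nabla_{z_1}\cdots\nabla_{z_k}Q_tf(B_t).
\]
This is symmetric in $z_1,\dots,z_k$. Conditioning on $W$, we obtain
\begin{equation}\label{eq:fock}
\E f(X_t)g(X_t)=\E\int\hat f_t\,\hat g_t\,d\mu_t.
\end{equation}
Let $\|f\|_{k,t}^2=(t^k/k!)\,\E\int\hat f_t^2\,d\nu^k$, so that $\sum_k\|f\|^2_{k,t}=\E f(X_t)^2$. We claim that
\begin{equation}\label{eq:maxreg}
\int_0^{t_1}\sum_{k\ge1}k^2\|v\|_{k,t}^2\,dt<\infty.
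\end{equation}

If $0<t\le s$ and $g=P_{s-t}f$, then $\hat g_t=\E[\hat f_s|B_t]$. Therefore
\[
\|P_{s-t}f\|_{k,t}\le(t/s)^{k/2}\|f\|_{k,s}.
\]
Let $T=2t_1$, $v_r=r^{-1}\int_0^rP_sv\,ds$ and $g_r=(P_rv-v)/r$. By the semigroup property, $v_r=P_{T-t}v_r-\int_t^TP_{s-t}g_r\,ds$. Hence, for $0<t\le t_1$ and $k\ge1$,
\[
k\|v_r\|_{k,t}\le k2^{-k/2}\|v_r\|_{k,T}+\int_t^Tk(t/s)^{k/2}\|g_r\|_{k,s}\,ds.
\]
The integrals of $k(t/s)^{k/2}$ over $s\in(t,T)$ and over $t\in(0,s)$ are at most $2T$. By Schur's test, this kernel defines an operator on $L^2(0,T)$ of norm at most $2T$. Summing over $k$, we get
\[
\int_0^{t_1}\sum_{k\ge1}k^2\|v_r\|_{k,t}^2\,dt\le C\|v\|_\infty^2+8T^2\int_0^T\E g_r(X_s)^2\,ds.
\]
By \eqref{eq:dom}, the right-hand side is bounded in $r$, and $\int_0^T\E(v_r-v)^2(X_t)\,dt\to0$ as $r\to0$. Each summand on the left thus converges, and Fatou's lemma gives \eqref{eq:maxreg}.

Let $N_\eps(\zz)$ be the number of indices $i$ with $|z_i|<\eps$. We apply \eqref{eq:fock} to $\nabla_zv$ and $\nabla_z\psi$, whose transforms are $\hat v_t(\zz,z)$ and $\hat\psi_t(\zz,z)$. By symmetry in the $k+1$ variables,
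\begin{align*}
t\int_{|z|<\eps}\big|\E(\nabla_zv\,\nabla_z\psi)(X_t)\big|\,\nu(dz)
&\le\E\int N_\eps|\hat v_t\hat\psi_t|\,d\mu_t\\
&\le\Big(\E\int N_\eps^2\,\hat v_t^2\,d\mu_t\Big)^{1/2},
\end{align*}
because $\E\int\hat\psi_t^2\,d\mu_t=\E\psi(X_t)^2\le1$. The last bound does not involve $\psi$. We have $N_\eps\le k$ on sequences of length $k$, and $N_\eps\to0$ as $\eps\to0$. The lemma follows from \eqref{eq:maxreg} and dominated convergence.
\end{proof}

\begin{prop}\label{prop:conv}
Let $u$ be tame. Let $\Phi_k$ be convex $C^2$ functions on $\R^n$ such that $|\Phi_k'|\le\Lambda<\infty$, and suppose that $\Phi_k\to\Phi$ and $\Phi_k'\to\Phi'$ pointwise. Then $J_{\Phi_k}u\to J_\Phi u$ in $L^1(G_U)$.
\end{prop}
\begin{proof}
The functions $f_k=F_{\Phi_k}(u(X_t),u(X_t+z))\ge0$ converge pointwise to the analogous function for $\Phi$. We prove convergence in $L^1$ of the measure $\one_{t<\tau}\,dt\,\nu(dz)\,d\PP$ by considering three regions.

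First, by Lemma~\ref{lem:ito}, the integral of $f_k$ over $\{t\le t_0\}\cup\{t\ge t_1\}$ is at most
\[
\Lambda\E|M_{t_0}-M_0|+\Lambda\E|M_\tau-M_{t_1}|.
\]
This is small, uniformly in $k$, if $t_0$ is small and $t_1$ is large. We fix such $t_0$ and $t_1$.

Second, consider $\{t_0<t<t_1,\ |z|<\eps\}$. Let $\chi\in C_c^\infty(D)$ equal $1$ near $\overline U$, and put $v=\chi u$ and $\psi_k=\Phi_k'(v)$. The coordinates of $v$ satisfy \eqref{eq:dom} by Lemmas~\ref{lem:tame} and~\ref{lem:cacc}(ii). For all $y,z\in\Rd$,
\[
\nabla_zv(y)\cdot\nabla_z\psi_k(y)=F_{\Phi_k}(v(y),v(y+z))+F_{\Phi_k}(v(y+z),v(y)),
\]
and both terms are nonnegative. If $\eps$ is small, then $v=u$ at $y$ and $y+z$ for $y\in U$ and $|z|<\eps$. Consequently,
\[
\one_{t<\tau}f_k\le(\nabla_zv\cdot\nabla_z\psi_k)(X_t),\qquad|z|<\eps.
\]
We apply Lemma~\ref{lem:key} to the coordinates of $v$ and $\psi_k/\Lambda$. It shows that the integral of $f_k$ over this region tends to $0$ as $\eps\to0$, uniformly in $k$. By Fatou's lemma, the bounds for these two regions also hold for $\lim f_k$.

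Third, on $\{|z|\ge\eps\}$ we have $f_k\le2\Lambda(|u(X_t)|+|u(X_t+z)|)$. This majorant is integrable. Indeed, $u$ is bounded on $U$, $\E\tau<\infty$, and by \eqref{eq:LS} the integral of $|u(X_t+z)|\one_{X_t+z\notin U}$ is at most $\E|M_\tau|$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assume first that $\Phi$ is Lipschitz. For $\xi\in\R^n$, let $\sigma_\xi(a)$ be the point of the subdifferential $\partial\Phi(a)$ nearest to $\xi$. Consider the Moreau envelopes
\[
a\mapsto\min_b\big\{\Phi(b)-\xi\cdot b+k|a-b|^2/2\big\}.
\]
They are convex and converge to $\Phi(a)-\xi\cdot a$. Their gradients are $k$-Lipschitz, uniformly bounded, and converge to $\sigma_\xi(a)-\xi$ at every point $a$, see \cite[Propositions~2.6 and~2.11]{Br}. We mollify at scale $k^{-2}$ and add $\xi\cdot a$. This produces functions $\Phi_k$ as in Proposition~\ref{prop:conv}, with $\Phi_k'\to\sigma_\xi$. Let $J^\xi$ denote $J_\Phi u$ for the selection $\sigma_\xi$. Since $m=0$, Lemma~\ref{lem:ito} and Proposition~\ref{prop:conv} give
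\begin{equation}\label{eq:xi}
\E\Phi(M_T)=\Phi(u(x_0))+\E\int_0^TJ^\xi(X_t)\,dt
\end{equation}
for all stopping times $T\le\tau$, with finite terms.

We now pass to an arbitrary selection $\Phi'$. By \eqref{eq:xi}, $\int_0^{t\wedge\tau}(J^\xi-J^0)(X_s)\,ds$ is a martingale. It is continuous and of finite variation, so it vanishes. Thus for $G_U$-almost every $y$ we have $J^\xi(y)=J^0(y)<\infty$ for all $\xi\in\mathbb Q^n$. Fix such $y$ and let $a=u(y)$. The points $\sigma_\xi(a)$, $\xi\in\mathbb Q^n$, are dense in $\partial\Phi(a)$, hence $\Phi'(a)$ is a finite affine combination of them. Since $F_\Phi(a,b)$ is affine in the subgradient, we get $J_\Phi u(y)=J^0(y)$. Therefore
\begin{equation}\label{eq:PhiU}
\E\Phi(M_\tau)=\Phi(u(x_0))+\int_UJ_\Phi u\,dG_U.
\end{equation}

For general convex $\Phi$, let $\Psi_k(a)=\inf_b\{\Phi(b)+k|a-b|\}$. For large $k$ these functions are convex and Lipschitz, they increase to $\Phi$, and they equal $\Phi$ on an open ball containing the bounded set $u(U)$. We choose $\Psi_k'=\Phi'$ on this ball. Then $F_{\Psi_k}(a,b)\uparrow F_\Phi(a,b)$ for $a\in u(U)$ and $b\in\R^n$, and \eqref{eq:PhiU} follows by monotone convergence.
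\end{proof}

\section{Characterization of $\HH^p_h$}\label{sec:cond}

Let $h\ge0$ be harmonic and strictly positive on $D$. Unlike in \cite{BDL,KR}, $h$ need not vanish outside $D$. We consider functions $u$ which are harmonic on $D$ and vanish on $\{h=0\}$, and we let $u/h=0$ on that set. Following \cite{BDL}, we put
\[
\|u\|_{\HH^p_h}^p=\frac1{h(x_0)}\sup_{x_0\in U\subset\subset D}\E\big(h\,|u/h|^p\big)(X_{\tau_U}).
\]

\begin{thm}
Let $X$ be pure-jump. If $1<p<\infty$, or if $p=1$ and $u$ is tame, then
\[
\|u\|_{\HH^p_h}^p=\Big|\frac uh(x_0)\Big|^p+\int_D\int_\Rd F_p\Big(\frac uh(y),\frac uh(y+z)\Big)\frac{h(y+z)}{h(x_0)}\,\nu(dz)\,G_D(dy).
\]
\end{thm}
\begin{proof}
For $p=1$ this is Theorem~\ref{thm:main}(b), since $tF_1(a/s,b/t)=F_1(a,b)$ for $s,t>0$, and $F_1(a,0)=0$. Let $p>1$. The function $\Psi(a,s)=s\Phi_\rho(a/s)$ is smooth and convex on $\R^n\times(0,\infty)$. Its gradient is $(\Phi_\rho'(w),\Phi_\rho(w)-w\cdot\Phi_\rho'(w))$, where $w=a/s$, and this is bounded. So $\Psi$ extends to a convex Lipschitz function on $Z=\R^n\times[0,\infty)$, with $\Psi(0,0)=0$. For $s,t>0$,
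\[
F_\Psi((a,s),(b,t))=tF_{\Phi_\rho}(a/s,b/t),\qquad F_\Psi((a,s),(0,0))=0.
\]
We apply Lemma~\ref{lem:ito} to $\Psi$ and the harmonic function $(u,h)$, and integrate in $\rho$ using \eqref{eq:mix}.
\end{proof}

\section{Operators with a local part}\label{sec:loc}

Here $m$ is arbitrary and $u$ is real. Although $u$ is only Borel, the integrands $H^j$ in \eqref{eq:ito} turn out to be its derivatives.

\begin{lem}\label{lem:grad}
Let $u$ be harmonic on $D$ and $1\le j\le m$. As $\eps\to0$, the quotients $\eps^{-1}\nabla_{\eps e_j}u$ converge in $G_U$-measure to a Borel function $\partial_ju$. Moreover, $H^j_t=\partial_ju(X_t)$ for $dt\,d\PP$-almost all points of $\{t<\tau\}$.
\end{lem}
\begin{proof}
If $U\subset\subset V\subset\subset D$, then $u$ is the difference of the functions $x\mapsto\E_xu^\pm(X_{\tau_V})$, which are harmonic on $V$. We may therefore assume that $u\ge0$. Let $f=e^{-u}$. By Lemma~\ref{lem:mart}, Jensen's inequality and \eqref{eq:dyn}, $P_rf-f\ge-Cr$ on each compact subset of $D$. Let $U\subset\subset U_1\subset\subset D$ and $v=\chi f$, where $\chi\in C_c^\infty(D)$ equals $1$ on $U_1$. Gaussian integration by parts gives
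\[
\partial_jP_rv(y)=r^{-1}\E_y\big[(v(X_r)-v(y))W^j_r\big],
\]
so $(\partial_jP_rv)^2\le\VV_rv/r$. Also $(P_rv-v)^2\le\VV_rv$. Fix $T<\infty$. By Lemma~\ref{lem:cacc}(i), in $L^2((0,T)\times\Omega)$ we have $P_rv(X_t)\to v(X_t)$, while $\partial_jP_rv(X_t)$ has a weak limit $g_t$ along a sequence $r\to0$. This limit is a function of $(t,Y_t,W_t)$, with $Y$ as in the proof of Lemma~\ref{lem:key}. The vector $W_t$ is independent of $Y_t$ and has a smooth positive density. Hence, for almost all $(t,Y_t)$, $g_t$ is the weak derivative in $w_j$ of $w\mapsto v(x_0+Y_t+\sum_iw_ie_i)$, and it is locally square integrable in $w$. It follows that $\eps^{-1}\nabla_{\eps e_j}v(X_t)\to g_t$ in $dt\,d\PP$-measure.

We now identify $g_t$. The process $S_t=f(X_{t\wedge\tau_{U_1}})$ is a bounded submartingale. Its Doob--Meyer decomposition $S=S_0+N+A$ is thus square integrable, and It\^o's formula gives $d\langle N,W^j\rangle_t=-S_tH^j_t\,dt$, where $H^j$ is taken for $U_1$. On $\{t<\tau\}$, by \eqref{eq:dyn} and H\"older's inequality,
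\[
\partial_jP_rv(X_t)=r^{-1}\E\big[(S_{t+r}-S_t)(W^j_{t+r}-W^j_t)\,\big|\,\FF_t\big]+O(r^{1/4}).
\]
The contribution of $N$ is $-r^{-1}\E[\int_t^{t+r}S_sH^j_s\,ds|\FF_t]$, which tends to $-S_tH^j_t$ in $L^2((0,T)\times\Omega)$. The contribution of $A$ has $L^1$ norm at most
\[
\E\Big[A_\infty\sup_{t\le T}|W^j_{t+r}-W^j_t|\Big]\to0.
\]
So $g_t=-v(X_t)H^j_t$ on $\{t<\tau\wedge T\}$. Since $u=-\log v$ on $U_1$ and $T$ is arbitrary, $\eps^{-1}\nabla_{\eps e_j}u(X_t)\to H^j_t$ in measure on $\{t<\tau\}$. In particular, the quotients are Cauchy in $G_U$-measure, and the lemma follows.
\end{proof}

The limits for different sets $U$ are consistent, so $\Gamma u=\sum_{j=1}^m(\partial_ju)^2$ is defined $G_D$-almost everywhere.

\begin{thm}\label{thm:loc}
Let $X$ be any L\'evy process and let $u$ be real and harmonic on $D$. If $1<p<\infty$, then
\[
\|u\|_p^p=|u(x_0)|^p+\int_D\Big[J_pu+\frac{p(p-1)}2\one_{u\ne0}|u|^{p-2}\,\Gamma u\Big]dG_D.
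\]
If $u$ is tame and $x_0\in U\subset\subset D$, then
\[
\E|u(X_{\tau_U})|=|u(x_0)|+\int_UJ_1u\,dG_U+\lim_{\delta\to0}\frac12\int_U\frac{\delta^2\,\Gamma u}{(u^2+\delta^2)^{3/2}}\,dG_U.
\]
\end{thm}
\begin{proof}
For the first formula we use Lemma~\ref{lem:grad} and argue as for Theorem~\ref{thm:main}(a), noting that $\int_0^\infty\Phi_\rho''(a)\rho^{p-1}d\rho=c_p\,p(p-1)|a|^{p-2}\one_{a\ne0}$. For the second, we apply Lemma~\ref{lem:ito} and Proposition~\ref{prop:conv} to $(a^2+\delta^2)^{1/2}$.
\end{proof}

Thus, for tame $u$, the local time term is produced by the Gaussian part alone.

\section{Exponents below one}\label{sec:small}

In this section $L=\Delta^{\alpha/2}$, $0<p<1$, and $D$ is bounded. We may assume that $x_0=0$. Let $B_j=B(0,jR)$, where $R$ is so large that $\overline D\subset B_1$. The Poisson kernel of the ball $B(0,\rho)$ is
\begin{equation}\label{eq:poisson}
c_{d,\alpha}\Big(\frac{\rho^2-|x|^2}{|z|^2-\rho^2}\Big)^{\alpha/2}|x-z|^{-d},\qquad|x|<\rho<|z|.
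\end{equation}
We first show that $\|u\|_p$ gives no control over the oscillation of $u$.

\begin{lem}\label{lem:flex}
For every $f\in C^1(\Rd)$ and $\eps>0$ there is a bounded function $u$, harmonic on $B_2$, such that
\[
\|u-f\|_{C^1(B_1)}\le\eps\quad\text{and}\quad\|u\|_p^p\le\sup_{B_3}|f|^p+\eps.
\]
\end{lem}
\begin{proof}
By \cite[Theorem~1.1]{DSV} and scaling, $f$ is approximated arbitrarily well in $C^1(B_3)$ by continuous compactly supported functions $w$ with $\Delta^{\alpha/2}w=0$ on $B_3$. Such $w$ is harmonic on $B_3$ in our sense (\cite{BB}). We shall concentrate its exterior values on a small set.

Let $E_k$ be the set of $z\in\Rd$ for which the fractional part of $kz_1$ is less than $1/k$. The measures $k\one_{E_k}(z)\,dz$ converge vaguely to $dz$. Put $u_k=w$ on $B_3\setminus B_2$ and $u_k=k\one_{E_k}w$ on $B_3^c$. On $B_2$, let $u_k$ be the Poisson integral of these values. Then $u_k$ is bounded, and harmonic on $B_2$. If $P$ is the Poisson kernel of $B_2$, then
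\[
u_k(x)-w(x)=\int_{B_3^c}P(x,z)w(z)\big(k\one_{E_k}(z)-1\big)\,dz,\qquad x\in B_2.
\]
By \eqref{eq:poisson}, $P$ is continuous on $\overline{B_2}\times B_3^c$, and $\nabla_xP$ is continuous on $\overline{B_1}\times B_3^c$. Hence $u_k\to w$ uniformly on $B_3$ and in $C^1(B_1)$. For $U\subset\subset D$, \eqref{eq:LS} yields
\[
\E|u_k(X_{\tau_U})|^p\le\sup_{B_3}|u_k|^p+C\,\E\tau_{B_1}\int_{B_3^c}|u_k(z)|^p\,dz.
\]
The last integral is $O(k^{p-1})$, so we may take $u=u_k$ with large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Denote the double integral in the statement by $I(u)$.

Suppose first that $K=0$ almost everywhere. Let $u(z)=\arctan z_1$ outside $B_1$, and extend $u$ to $B_1$ by the Poisson integral. By \eqref{eq:poisson}, on $B_1$ the function $u$ is real analytic, odd in the first variable, and positive where that variable is positive. Therefore $\nabla u\ne0$ almost everywhere on $\Rd$, and preimages of null sets under $u$ are null. As $G_D$ is absolutely continuous, $I(u)=0$. Also $u(0)=0$, while $\|u\|_p>0$. So the comparison fails.

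Otherwise there are numbers $A,\kappa>0$ and a Borel set $E\subset(-A,A)^2$ of positive measure such that $K\ge\kappa$ on $E$. For large integers $N$, Lemma~\ref{lem:flex} gives functions $u=u_N$ with $\|u\|_p^p\le(A+1)^p+1$ which are within distance $1$ of $(A+1)\sin(2\pi Ny_1)$ in $C^1(B_1)$. Constants below do not depend on $N$.

The density of $G_D$ is bounded below by a positive constant on a ball $B_0\subset D$ centered at $0$. This ball contains at least $cN^d$ disjoint cubes $Q=Q_1\times Q'$ of side $1/N$, where $Q_1\subset\R$. For $y',z'\in Q'$, the map
\[
Q_1\times Q_1\ni(y_1,z_1)\mapsto\big(u(y_1,y'),u(z_1,z')\big)
\]
has Lipschitz constant at most $CN$. Its image contains $(-A,A)^2$, by the intermediate value theorem. So the preimage of $E$ has area at least $cN^{-2}$, and
\[
\int_Q\int_QK(u(y),u(z))\,dz\,dy\ge cN^{-2d}.
\]
Since $|z-y|\le\sqrt d/N$ for $y,z\in Q$, summation over the cubes gives
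\[
I(u_N)\ge cN^d\,N^{-2d}\,N^{d+\alpha}=cN^\alpha.
\]
As $\|u_N\|_p$ stays bounded, the comparison fails again.
\end{proof}

\section{Further results}\label{sec:F}

Because degenerate processes are allowed, Theorem~\ref{thm:main} also contains a parabolic identity.

\begin{cor}
Let $X$ be pure-jump, $f:\Rd\to\R^n$ bounded and Borel, and $\Phi:\R^n\to\R$ convex. For all $T>0$ and $x\in\Rd$,
\[
P_T(\Phi\circ f)(x)=\Phi(P_Tf(x))+\int_0^TP_t\big(J_\Phi P_{T-t}f\big)(x)\,dt.
\]
If $f$ is also integrable, then for $1\le p<\infty$,
\[
\|f\|_{L^p}^p=\|P_Tf\|_{L^p}^p+\int_0^T\int_\Rd J_pP_tf(y)\,dy\,dt.
\]
\end{cor}
\begin{proof}
The process $(T-t,X_t)$ is a pure-jump L\'evy process in $\R^{1+d}$. The function $u(s,y)=P_{s\vee0}f(y)$ is bounded, and harmonic for it on $D=(0,\infty)\times\Rd$. Take $(T,x)$ as the base point. As $U\uparrow D$, we have $\tau_U\uparrow T$ and $X_{\tau_U}\to X_T$, hence
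\[
u(T-\tau_U,X_{\tau_U})=\E_x[f(X_T)|\FF_{\tau_U}]\to f(X_T).
\]
The first formula is now \eqref{eq:HPhi}. The second follows by integration in $x$.
\end{proof}

For $p>1$, identities of the second kind were obtained in \cite{BBL,BK} under regularity assumptions on the semigroup, and for vector-valued functions in \cite{BGP}.

Finally, we show that Theorem~\ref{thm:main}(b) does not extend from L\'evy processes to all symmetric pure-jump Markov processes. The process below is a classical gap diffusion.

\begin{example}\label{ex:gap}
{\rm Let $S=\{0\}\cup\{\pm2^{-k}:k=0,1,\dots\}$. We time-change the Brownian motion on $\R$ by the measure which has mass $2^{-k}$ at each of the points $\pm2^{-k}$. The result is a symmetric Hunt process on $S$ with the Dirichlet form $\frac12\sum(f(b)-f(a))^2/(b-a)$, summed over the bounded gaps $(a,b)$ of $S$. There is no local part, and every jump crosses exactly one gap. The bounded function $u(x)=x$ is harmonic on $D=S\setminus\{-1,1\}$. For $x_0=0$ we have $u(x_0)=0$ and $\|u\|_1=1$. However, the endpoints of every gap are nonzero and have the same sign, so $F_1$ vanishes on all jumps. Here the whole norm is due to the local time at $0$.}
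\end{example}

\begin{thebibliography}{99}

\bibitem{BBL}
R.~Ba\~nuelos, K.~Bogdan, and T.~Luks.
\newblock Hardy--Stein identities and square functions for semigroups.
\newblock {\em J. Lond. Math. Soc. (2)}, 94:462--478, 2016.

\bibitem{BK}
R.~Ba\~nuelos and D.~Kim.
\newblock On square functions and Fourier multipliers for nonlocal operators.
\newblock arXiv:1702.06573.

\bibitem{BB}
K.~Bogdan and T.~Byczkowski.
\newblock Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded Lipschitz domains.
\newblock {\em Studia Math.}, 133:53--92, 1999.

\bibitem{BDL}
K.~Bogdan, B.~Dyda, and T.~Luks.
\newblock On Hardy spaces of local and nonlocal operators.
\newblock {\em Hiroshima Math. J.}, 44:193--215, 2014. arXiv:1109.0210.

\bibitem{BGPR}
K.~Bogdan, T.~Grzywny, K.~Pietruska-Pa{\l}uba, and A.~Rutkowski.
\newblock Nonlinear nonlocal Douglas identity.
\newblock arXiv:2006.01932.

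\bibitem{BGP}
K.~Bogdan, M.~Gutowski, and K.~Pietruska-Pa{\l}uba.
\newblock Polarized Hardy--Stein identity.
\newblock arXiv:2309.09856.

\bibitem{BKP}
K.~Bogdan, D.~Kutek, and K.~Pietruska-Pa{\l}uba.
\newblock Bregman variation of semimartingales.
\newblock {\em Electron. J. Probab.}, doi:10.1214/26-EJP1616. arXiv:2412.18345.

\bibitem{Br}
H.~Brezis.
\newblock {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}.
\newblock North-Holland, Amsterdam, 1973.

\bibitem{DSV}
S.~Dipierro, O.~Savin, and E.~Valdinoci.
\newblock All functions are locally $s$-harmonic up to a small error.
\newblock {\em J. Eur. Math. Soc.}, 19:957--966, 2017.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev.
\newblock {\em Limit theorems for stochastic processes}.
\newblock Springer-Verlag, Berlin, second edition, 2003.

\bibitem{KR}
T.~Klimsiak and A.~Rozkosz.
\newblock Nonlinear Hardy--Stein type identities for harmonic functions relative to symmetric integro-differential operators.
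\newblock arXiv:2507.18308.

\bibitem{LP}
G.~Last and M.~D. Penrose.
\newblock Poisson process Fock space representation, chaos expansion and covariance inequalities.
\newblock {\em Probab. Theory Related Fields}, 150:663--690, 2011.

\end{thebibliography}
\end{document}
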